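\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\cl}{\mathcal C}
\newcommand{\Sm}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\title{Fluctuations and sharp convergence rates for the Stokes--Brinkman limit with singular particle distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

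\begin{document}
\maketitle

\begin{abstract}
We consider the Stokes equations in $\R^3$ outside $m$ balls of radius of order $1/m$ with i.i.d.\ centres $X_i$ and velocities $V_i$. H\"ofer and Jansen proved a central limit theorem around the Brinkman solution when the centres have a compactly supported Lipschitz density. We allow any law in the Kato class, which includes surfaces and regular fractals of every dimension larger than one. We show that the fluctuations around the mean are always Gaussian and of order $m^{-1/2}$, locally in $H^s$ for $s<1/2$. We also find the sharp order of the distance between the mean and the Brinkman solution. For compactly supported laws, the central limit theorem around the Brinkman solution then holds for all regular data if and only if $\P(|X_1-X_2|\le r)=o(r^{3/2})$. For the Poisson equation we prove the central limit theorem around the mean with no assumption on the law of the centres.
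\end{abstract}

\section{Introduction}

A viscous fluid feels a cloud of many small particles as a friction term. If the cloud consists of $m$ spheres of radius
\[
a=\frac1{6\pi m},
\]
Stokes' law gives each sphere the friction coefficient $1/m$. The expected macroscopic model is the Brinkman system
\begin{equation}\label{eq:brink}
-\Delta u+\rho u-j+\nabla p=h,\qquad \dv u=0\quad\text{in }\R^3,
\end{equation}
where $\rho$ is the distribution of the particles and $j$ is their flux. In screens, filters and aggregates the particles need not fill a volume, and $\rho$ is then a singular measure.

H\"ofer and Jansen \cite{HJ} studied i.i.d.\ particles with compactly supported $\rho\in W^{1,\infty}$ and $j\in H^1$. They proved that the homogenization error is $o(m^{-\beta})$ in probability for all $\beta<1/2$, and that its fluctuations are Gaussian. We ask for which distributions this is true. The answer separates two effects. The fluctuations around the mean obey the same law throughout the Kato class. The mean itself is displaced by close pairs of particles, and the displacement overtakes the fluctuations when the dimension of $\rho$ drops below $3/2$.

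\subsection{Statement of the main result}

Let $Z_i=(X_i,V_i)$, $1\le i\le m$, be i.i.d.\ with law $f\in\mathcal P(\R^3\times\R^3)$. Put $\rho=\int f(\cdot,\mathrm dv)$, $j=\int vf(\cdot,\mathrm dv)$ and $B_i=B_a(X_i)$. We assume
\begin{enumerate}[label=(H\arabic*)]
\item $\E|V_1|^2<\infty$;
\item $\rho$ is in the Kato class: $\displaystyle\lim_{r\to0}\sup_{x\in\R^3}\int_{|x-y|<r}\frac{\rho(\mathrm dy)}{|x-y|}=0$.
\end{enumerate}

Under (H2), many balls may overlap, and overlapping balls cannot have different velocities. We let close particles move together. A nonempty set $J\subset\{1,\dots,m\}$ is \emph{connected} if the graph on $J$ with edges $|X_i-X_k|\le4a$ is connected. The maximal connected sets are the \emph{clusters}. For $i$ in a cluster $\cl$, let $\bar V_i=\bar V_\cl$ be the average of the $V_k$ over $k\in\cl$. Given $h\in\dot H^{-1}(\R^3)$, let $u_m\in\dot H^1(\R^3)$ be the weak solution of
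\begin{equation}\label{eq:micro}
-\Delta u_m+\nabla p_m=h,\quad \dv u_m=0\quad\text{in }\R^3\setminus\textstyle\bigcup_i\overline{B_i},\qquad u_m=\bar V_i\quad\text{in }B_i .
\end{equation}
If the velocities vanish, this is the plain no-slip problem. If $\rho$ is bounded, then with probability $1-O(1/m)$ all clusters are singletons and $u_m$ is the solution studied in \cite{HJ}.

Let $u\in\dot H^1(\R^3)$ solve \eqref{eq:brink}, and let $A$ be the solution operator of \eqref{eq:brink} with $j=0$. Both are well defined by Lemma \ref{lem:trace}. We set
\[
W_i=V_i-u(X_i),\qquad F=j-\rho u,\qquad \tau_m=m^{-1/2}\sum_{i=1}^m\big(A[W_i\delta_{X_i}]-AF\big).
\]
Let $\xi$ be the centred Gaussian field with
\begin{equation}\label{eq:cov}
\E\big[\xi[g_1]\xi[g_2]\big]=\operatorname{Cov}\big(W_1\cdot(Ag_1)(X_1),\,W_1\cdot(Ag_2)(X_1)\big).
\end{equation}
This is the field found in \cite{HJ}. The displacement of the mean is measured by the truncated Coulomb energy
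\begin{equation}\label{eq:bm}
b_m=\iint\frac{\rho(\mathrm dx)\rho(\mathrm dy)}{|x-y|\,(1+m|x-y|)} .
\end{equation}
We have $b_m\to0$ and $b_m\ge c/m$. We call the data \emph{regular} if in addition $h\in L^2(\R^3)$ and $\E[|V_1|^2\mid X_1]$ is bounded.

\begin{thm}\label{thm:main}
Assume (H1) and (H2). Let $h\in\dot H^{-1}(\R^3)$ and let $K\subset\R^3$ be a ball.
\begin{enumerate}[label=(\roman*)]
\item For every $0\le s<1/2$,
\[
\E\big\|m^{1/2}(u_m-\E u_m)-\tau_m\big\|_{H^s(K)}^2\longrightarrow0 .
\]
In particular $m^{1/2}(u_m-\E u_m)\to\xi$ in distribution in $H^s(K)$, and the second moments converge.
\item We have $\|\E u_m-u\|_{L^2(K)}=o(b_m^{1/2})$. For regular data, $\|\E u_m-u\|_{L^2(K)}=O(b_m)$.
\item Let $\rho$ have compact support and let $V_i=0$. There are $h\in C_c^\infty(\R^3)$ and $c,C>0$ such that, for all large $m$,
\[
(h,u-\E u_m)\ge c\,b_m-C/m .
\]
\end{enumerate}
\end{thm}

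\begin{cor}\label{cor:main}
Assume (H1) and (H2).
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\E|X_1-X_2|^{-2}<\infty$. Then, for every $h\in\dot H^{-1}(\R^3)$, we have $\E\|u_m-u\|^2_{L^2(K)}=O(1/m)$, and $m^{1/2}(u_m-u)\to\xi$ in distribution in $L^2(K)$.
\item For regular data, $\E\|u_m-u\|_{L^2(K)}^2=O(m^{-1}+b_m^2)$. For every compactly supported $\rho$, this order is attained by $V_i=0$, some $h\in C_c^\infty(\R^3)$ and all large balls $K$.
\item Let $\rho$ have compact support. Then $m^{1/2}(g,u_m-u)\to\xi[g]$ in distribution, for all regular data and all compactly supported $g\in L^2(\R^3)$, if and only if
\begin{equation}\label{eq:crit}
\P(|X_1-X_2|\le r)=o(r^{3/2})\qquad\text{as }r\to0 .
\end{equation}
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item If $\rho\in L^p(\R^3)$ for some $p>3/2$, then (H2) holds by H\"older's inequality, and $\E|X_1-X_2|^{-2}<\infty$ by the Hardy--Littlewood--Sobolev inequality. So Corollary \ref{cor:main}(i) contains the main theorem of \cite{HJ}. It needs no derivative of $\rho$ or $j$ and no compact support.
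\item Let $\rho$ be compactly supported with $\rho(B_r(x))\simeq r^\alpha$ for $x\in\supp\rho$ and $r\le1$. Then (H2) holds if $\alpha>1$, and by \eqref{eq:bD} below
\[
b_m\simeq m^{1-\alpha}\ \ (1<\alpha<2),\qquad b_m\simeq m^{-1}\log m\ \ (\alpha=2),\qquad b_m\simeq m^{-1}\ \ (\alpha>2).
\]
The sharp root mean square rate for regular data is $m^{-\min\{1/2,\,\alpha-1\}}$, and \eqref{eq:crit} holds exactly when $\alpha>3/2$. This covers the whole range of dimensions: for $\alpha\le1$ the support has zero capacity and $\rho$ does not act on $\dot H^1$.
\end{enumerate}
\end{rem}

\subsubsection*{Comments on assumption (H2)}

One would like a central limit theorem around the mean for every law $\rho$. We prove this for the Poisson equation.

\begin{thm}\label{thm:poisson}
Let the $X_i$ be i.i.d.\ with an arbitrary law $\rho\in\mathcal P(\R^3)$. Let $a=1/(4\pi m)$ and let $g,h\in C_c^\infty(\R^3)$ be scalar. Let $u_m\in\dot H^1(\R^3)$ vanish in the balls $B_i$ and solve $-\Delta u_m=h$ outside them. Let $N$ be a Borel set of zero capacity with maximal $\rho$-measure, and put $\rho_0=\rho|_{\R^3\setminus N}$. Let $u,w\in\dot H^1\cap L^2(\rho_0)$ be the quasi-continuous solutions of $-\Delta u+\rho_0u=h$ and $-\Delta w+\rho_0w=g$. Then $\E(g,u_m)\to(g,u)$, and $m^{1/2}(g,u_m-\E u_m)$ converges in distribution to a centred Gaussian with variance
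\[
\int u^2w^2\dd\rho_0-\Big(\int uw\dd\rho_0\Big)^2 .
\]
\end{thm}

For the Stokes equations we do not remove (H2), and we do not claim that it is necessary. The variance in \eqref{eq:cov} is finite for all velocity laws satisfying (H1) only if $Ag\in L^\infty(\rho)$. In the scalar case the maximum principle provides this bound. For the Stokes system we obtain it from (H2).

\subsection{Discussion of related results}

\subsubsection*{The derivation of the Brinkman equations}

The homogenization of critically perforated domains goes back to \cite{MK,CM}. Allaire \cite{Al} treated the Stokes equations with periodic holes, in a volume and on a hyperplane. For the Laplacian with independent holes, qualitative limits under potential-theoretic assumptions on their law are due to Baxter and Jain \cite{BJ} and Balzano \cite{Ba}. For the Stokes equations, random radii are treated in \cite{GH}, and moving particles with a convergence rate in \cite{CH}. Rates for the Poisson equation with random radii are given in \cite{Gi}.

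\subsubsection*{Results on fluctuations and comments on the proof}

Gaussian fluctuations were obtained in \cite{FOT85,Ru} in the presence of a large massive term, and in \cite{HJ} without it. Recently, Biskup and Fukushima \cite{BF} proved a central limit theorem for simple Dirichlet eigenvalues of the Laplacian in all dimensions $d\ge2$, for centres drawn from a density. They centre at the expectation, as we do in Theorem \ref{thm:main}(i). We are not aware of earlier fluctuation results for singular laws, or of a criterion such as \eqref{eq:crit}.

Our approximation of $u_m$ is the monopole approximation of \cite{HJ}; see also \cite{GV}. We do not need its refinement from \cite{HJ}, because a duality identity makes its error enter the mean quadratically. For the fluctuations we use the Efron--Stein inequality, a standard tool in stochastic homogenization. It requires a bound on the fluid velocity near a particle, however the other particles are placed. The main new ingredient is a deterministic pointwise estimate of this kind, Proposition \ref{prop:point}, which replaces the maximum principle. Its dyadic iteration is in the spirit of the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. Clusters are counted by the usual spanning tree bound from cluster expansions.

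\subsection{Organization of the paper}

Section \ref{sec:approx} introduces the approximation and the duality identity. In Section \ref{sec:main} we state three key propositions and deduce the main result. The deterministic part of their proof is in Section \ref{sec:det} and the probabilistic part is in Section \ref{sec:prob}. Section \ref{sec:poisson} proves Theorem \ref{thm:poisson}. The appendix contains the proofs of the auxiliary estimates.

\section{The approximation for the microscopic solution}\label{sec:approx}

\subsection{Notation}

Let $\HH$ be the space of divergence free fields in $\dot H^1(\R^3)$, with $\langle\phi,\psi\rangle=\int\nabla\phi:\nabla\psi$ and norm $\|\cdot\|$. Round brackets denote the $L^2$ or duality pairing. The Stokes solution operator $G$ is convolution with
\[
\Phi(x)=\frac1{8\pi}\Big(\frac{\mathrm{Id}}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]
Let $\delta^m_y$ be the normalized surface measure on $\partial B_a(y)$, and $\delta_i^m=\delta^m_{X_i}$. Put $\Sm\psi(y)=(\delta_y^m,\psi)$ and $\Phi_a=\Sm^2\Phi$, so that $(\delta_x^m,G\delta_y^m)=\Phi_a(x-y)$. The classical formula for a translating sphere reads
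\begin{equation}\label{eq:sphere}
G\delta_y^m=m\,\mathrm{Id}\ \text{ in }B_a(y),\qquad G\delta^m_y=\big(\Phi+\tfrac{a^2}6\Delta\Phi\big)(\cdot-y)\ \text{ outside}.
\end{equation}

Let $\HH_0\subset\HH$ consist of the fields that vanish in all $B_i$, and let $\Pi$ be the orthogonal projection onto $\HH_0^\perp$. The weak form of \eqref{eq:micro} says that $u_m-Gh\in\HH_0^\perp$ and $u_m=\bar V_i$ in $B_i$. An element of $\HH_0^\perp$ has the least norm among all fields in $\HH$ with the same values in the balls. The space $\HH_0^\perp$ is the closed span of the fields $G[\varphi(\cdot-X_i)]$, $\varphi\in C_c^\infty(B_a(0))$, which shows that $\Pi$ and $u_m$ are measurable. Also $G\delta_i^me\in\HH_0^\perp$ for $e\in\R^3$.

A superscript $(J)$ means that the particles in $J$ are deleted and the clusters are recomputed, while $a$ is unchanged. We write $(1)$ for $(\{1\})$. For a connected set $J$, let $X_J$ be its centre of smallest index and put $\mu_J=|J|^{16}a$. Let
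\[
k_m(z)=\frac1{|z|(1+m|z|)},\qquad \beta_m=k_m*\rho,\qquad\bar\beta_m=\sup\beta_m .
\]
Then $b_m=\int\beta_m\dd\rho$. By (H2), $\bar\beta_m\to0$ and $\sup_x\int|x-y|^{-1}\rho(\mathrm dy)<\infty$. We will use
\begin{equation}\label{eq:ktilde}
\tilde k_m(z):=\frac1{m(|z|+a)^2}\lesssim k_m(z),\qquad m\rho\big(\overline{B_{La}(x)}\big)\lesssim L^2\beta_m(x)\quad(L\ge1).
\end{equation}
Implicit constants never depend on $m$, and $m$ is assumed to be large depending on $\rho$. The letters $p$ and $\lambda$ denote universal exponents that may increase from line to line.

The size of a field near $x$, on the scale of a particle, is measured by the Hilbert norm
\[
[\psi]_x^2=\int_{\R^3}\big(|\psi|^2+a^2|\nabla\psi|^2\big)(x+az)\,\frac{\mathrm dz}{(1+|z|)^8}.
\]
For constant fields $[e]_x\simeq|e|$. Moreover $[\psi]_y\le(1+|x-y|/a)^4[\psi]_x$, and $|\Sm\psi(x)|\lesssim[\psi]_x$ by the trace theorem.

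\subsection{Some analytic estimates}

The next three lemmas are proved in the appendix.

\begin{lem}\label{lem:trace}
\begin{enumerate}[label=(\roman*)]
\item Every $\psi\in\dot H^1(\R^3)$ has a trace in $L^2(\rho)$, and
\[
\int\big(|\psi(x)|^2+[\psi]_x^2\big)\rho(\mathrm dx)\lesssim\|\psi\|^2,\qquad \int[\psi-\psi(x)]_x^2\,\rho(\mathrm dx)\lesssim a^2\|\nabla^2\psi\|_{L^2}^2 .
\]
Thus \eqref{eq:brink} has a unique solution $u=G(h+F)\in\HH$, and $\|GF\|^2+\E|W_1|^2\lesssim\|h\|_{\dot H^{-1}}^2+\E|V_1|^2$.
\item We have $G(\varphi\rho)\in C_0(\R^3)$ for bounded $\varphi$, and $1+G\rho$ is invertible on $C_0(\R^3)$. For $0\le s<1/2$,
\[
\|Ag\|_{C_0}+\sup_x[Gg]_x\lesssim\|g\|_{\dot H^{-1}}+\|g\|_{H^{-s}} .
\]
For regular data, $\|u\|_{C_0}\lesssim\Lambda:=\|h\|_{\dot H^{-1}}+\|h\|_{L^2}+\|\E[|V_1|^2\mid X_1]\|_{\infty}^{1/2}$.
\end{enumerate}
\end{lem}

We understand $A[e\delta_x]$ by duality: $(g,A[e\delta_x])=e\cdot(Ag)(x)$. By (ii), its norm in $H^s(K)$ is at most $C|e|$.

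\begin{lem}\label{lem:decay}
If $\phi\in\HH$ satisfies $|\langle\phi,\psi\rangle|\le t[\psi]_y$ for all $\psi\in\HH$, then $[\phi]_x\lesssim t/(|x-y|+a)$ for all $x$. Moreover,
\[
[G\delta_y^m]_x+|\Phi_a(x-y)|\lesssim\frac1{|x-y|+a},\qquad [G\delta_y^m-\Phi(x-y)]_x+|(\Phi_a-\Phi)(x-y)|\lesssim k_m(x-y).
\]
\end{lem}

\begin{lem}\label{lem:ext}
For each connected set $J$ there is a linear map $E_J$ from divergence free fields in $H^1_{\mathrm{loc}}$ to $\HH$ with the following properties. The field $E_J\psi$ equals $\psi$ in $\bigcup_{i\in J}B_i$, it is supported in $\bigcup_{i\in J}B_{2a}(X_i)$, and
\[
\|E_J\psi\|^2\lesssim\mu_J[\psi]_{X_i}^2\qquad\text{for every }i\in J .
\]
\end{lem}

Different clusters give disjoint supports. So \eqref{eq:micro} is solvable, and we have the following bound. If $\phi\in\HH_0^\perp$ agrees in the balls of each cluster $\cl$ with a divergence free field $\psi_\cl$, then
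\begin{equation}\label{eq:energy}
\|\phi\|^2\lesssim\sum_\cl\mu_\cl[\psi_\cl]_{X_\cl}^2 .
\end{equation}

\subsection{Approximation by monopoles and a duality identity}

A particle that sees only the limit flow exerts the force $W_i/m$. As in \cite{HJ}, this suggests
\[
\tilde u_m=Gh+\frac1m\sum_iG\delta_i^mW_i,\qquad r_m=u_m-\tilde u_m\in\HH_0^\perp .
\]
For a compactly supported $g\in L^2(\R^3)$, let $w=Ag$, $w_m$, $\tilde w_m$ and $r_m'$ be the objects $u$, $u_m$, $\tilde u_m$ and $r_m$ for the source $g$ and zero velocities, with the same centres.

\begin{lem}\label{lem:dual}
We have $(g,\E u_m-u)=T_1+T_2+T_3+T_4-\E\langle r_m,r_m'\rangle$, where
\begin{align*}
T_1&=(g,(\Sm-1)GF)+\frac1m\int w\cdot\Sm^2GF\dd\rho,& T_2&=\int w\cdot(1-\Sm)Gh\dd\rho,\\
T_3&=\iint w(x)\cdot(\Phi-\Phi_a)(x-y)F(\mathrm dy)\rho(\mathrm dx),& T_4&=\E\big[w(X_1)\cdot(\bar V_1-V_1)\big].
\end{align*}
\end{lem}

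\begin{proof}
We have $Gg=w_m-r_m'+\frac1m\sum_iG\delta_i^mw(X_i)$, and $w_m\in\HH_0$ is orthogonal to $r_m$. Hence
\[
(g,u_m)=(g,\tilde u_m)-\langle r_m,r_m'\rangle+\frac1m\sum_iw(X_i)\cdot(\delta_i^m,r_m).
\]
Here $\E\tilde u_m=u+(\Sm-1)GF$. By \eqref{eq:sphere},
\[
(\delta_1^m,r_m)=\bar V_1-V_1+u(X_1)-\Sm Gh(X_1)-\frac1m\sum_{i\ne1}\Phi_a(X_1-X_i)W_i .
\]
Given $Z_1$, the last term has expectation $-(1-\frac1m)\Sm^2GF(X_1)$. Now insert $u=Gh+GF$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The following three propositions are proved in Section \ref{sec:prob}. The first one controls the remainder, and the flow into which a particle is inserted.

\begin{prop}\label{prop:approx}
The quantity $\E\|r_m\|^2+\E[u_m^{(1)}-u(X_1)]_{X_1}^2$ tends to zero. For regular data it is at most $C\Lambda^2b_m$, where $C$ depends only on $\rho$.
\end{prop}

The second one describes the influence of one particle, $D=u_m-u_m^{(1)}$.

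\begin{prop}\label{prop:one}
\begin{enumerate}[label=(\roman*)]
\item For $\zeta\in C_c^\infty(\R^3)$ and $0\le s<1/2$, we have $m^2\E\|\zeta D\|_{H^s}^2\lesssim\|h\|_{\dot H^{-1}}^2+\E|V_1|^2$, with a constant depending only on $\rho,\zeta,s$.
\item If $h\in L^2$, $V_1$ is bounded and $g\in C_c^\infty$, then $\E|m(g,D)-W_1\cdot w(X_1)|^2\to0$.
\end{enumerate}
\end{prop}

The third one bounds the remainder from below. Put $\tilde b_m=\E\tilde k_m(X_1-X_2)$.

\begin{prop}\label{prop:lower}
Let $V_i=0$ and $h\in C_c^\infty$, and suppose that $|u|\ge1/2$ on $\supp\rho$. Then $b_m\E\|r_m\|^2\gtrsim(\tilde b_m-C/m)_+^2$.
\end{prop}

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form. If $Y$ is a square integrable function of independent variables $Z_1,\dots,Z_m$, and $Y_i$ does not depend on $Z_i$, then $\E|Y-\E Y|^2\le\sum_i\E|Y-Y_i|^2$. Summing over coordinates extends it to variables with values in a separable Hilbert space.

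\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Proof of (i).} Let $\Delta_m=m^{1/2}(u_m-\E u_m)-\tau_m$. The Efron--Stein inequality, Proposition \ref{prop:one}(i) and Lemma \ref{lem:trace} give
\begin{equation}\label{eq:unif}
\E\|\zeta\Delta_m\|_{H^s}^2\lesssim\|h\|_{\dot H^{-1}}^2+\E|V_1|^2\qquad\text{for all }s<1/2 .
\end{equation}
For fixed centres, $\Delta_m$ is linear in $h$ and the velocities. By \eqref{eq:unif} we may therefore approximate $h$ and truncate the $V_i$. So assume that $h\in L^2$ and that $V_1$ is bounded.

For $g\in C_c^\infty$, apply the Efron--Stein inequality to $(g,u_m)-\frac1m\sum_iW_i\cdot w(X_i)$. By Proposition \ref{prop:one}(ii),
\begin{equation}\label{eq:ES}
\E(g,\Delta_m)^2\le\E|m(g,D)-W_1\cdot w(X_1)|^2\to0 .
\end{equation}
Choose $\zeta=1$ on $K$ and $s<s'<1/2$. Expand $\zeta\Delta_m$ in a Fourier series on a large cube. The frequencies above $n$ contribute $O(n^{-2(s'-s)})$ to $\E\|\zeta\Delta_m\|^2_{H^s}$, by \eqref{eq:unif} for $s'$. Each of the remaining finitely many coefficients tends to zero by \eqref{eq:ES}. This proves the first claim.

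Finally, $\tau_m$ is a normalized sum of i.i.d.\ centred square integrable variables in $H^s(K)$, with covariance \eqref{eq:cov}. The central limit theorem in Hilbert spaces gives the second claim.

\smallskip
\emph{Step 2: Proof of (ii).} We estimate the terms of Lemma \ref{lem:dual} uniformly over $g$ supported in $K$ with $\|g\|_{L^2}\le1$. For such $g$ we have $\|w\|_\infty\lesssim1$ and $\E\|r_m'\|^2\lesssim b_m$. By Proposition \ref{prop:approx}, $\E\langle r_m,r_m'\rangle$ is $o(b_m^{1/2})$, and it is $O(b_m)$ for regular data.

Since $\|(\Sm-1)GF\|_{L^2}\le a\|GF\|$, Lemma \ref{lem:trace} gives $|T_1|\lesssim1/m\lesssim b_m$. Put
\begin{equation}\label{eq:gamma}
\gamma(x)=\E[|V_1|^2\mid X_1=x]+|u(x)|^2 .
\end{equation}
Then $\gamma\in L^1(\rho)$, $|F|\lesssim\gamma^{1/2}\rho$, and $\gamma\lesssim\Lambda^2$ for regular data. Lemma \ref{lem:decay} and the cluster estimate, Lemma \ref{lem:tree} below, give
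\[
|T_3|+|T_4|\lesssim\int\beta_m\gamma^{1/2}\dd\rho .
\]
This is $O(b_m)$ for regular data. In general it is at most $(\bar\beta_mb_m\int\gamma\dd\rho)^{1/2}=o(b_m^{1/2})$.

If $h\in L^2$, then $|T_2|\lesssim a\|h\|_{L^2}$ by Lemma \ref{lem:trace}(i). For general $h$, note that the multiplier of $(1-\Sm)^2(-\Delta)^{-1}$ is bounded by a constant times that of $(-\Delta+a^{-2})^{-1}$. The latter operator has the kernel $e^{-|z|/a}/(4\pi|z|)\lesssim k_m(z)$. Hence $\|(1-\Sm)(w\rho)\|_{\dot H^{-1}}^2\lesssim b_m$, and $|T_2|\lesssim b_m^{1/2}\|h\|_{\dot H^{-1}}$. Splitting $h$ into a part in $L^2$ and a part that is small in $\dot H^{-1}$ gives $T_2=o(b_m^{1/2})$.

\smallskip
\emph{Step 3: Proof of (iii).} Let $\phi\in C_c^\infty$ be divergence free and let $\eta_\eps$ be a mollifier. By Lemma \ref{lem:trace}(ii),
\begin{equation}\label{eq:dense}
A\big[-\Delta\phi+\eta_\eps*(\phi\rho)\big]-\phi=(1+G\rho)^{-1}\big(\eta_\eps*G(\phi\rho)-G(\phi\rho)\big)\to0\quad\text{uniformly}.
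\end{equation}
We can thus choose $h\in C_c^\infty$ such that $|u-e_1|\le1/10$ on $\supp\rho$. Take $g=h$ in Lemma \ref{lem:dual}. Then $w=u$, $r_m'=r_m$, $F=-\rho u$ and $T_4=0$, so
\[
(h,u-\E u_m)=-T_3+\E\|r_m\|^2+O(1/m).
\]
We have $-T_3=(F,(1-\Sm^2)GF)\ge0$, because the multiplier is nonnegative.

For $x,y\in\supp\rho$ we also have
\[
u(x)\cdot(\Phi-\Phi_a)(x-y)u(y)\ge c\,k_m(x-y)-C\tilde k_m(x-y).
\]
For $|x-y|\le a$ this follows from $u(x)\cdot\Phi(x-y)u(y)\ge c/|x-y|$ and $|\Phi_a|\lesssim1/a$. For $|x-y|>a$ it follows from Lemma \ref{lem:decay} and $k_m\simeq\tilde k_m$. Hence $-T_3\ge c_1b_m-C_1\tilde b_m$.

If $2C_1\tilde b_m\le c_1b_m$, the claim follows. Otherwise $\tilde b_m\gtrsim b_m$. Then either $b_m\le C/m$ and there is nothing to prove, or Proposition \ref{prop:lower} gives $\E\|r_m\|^2\gtrsim b_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main}(i) gives
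\[
\E\|u_m-u\|^2_{L^2(K)}=m^{-1}\big(\E\|\xi\|_{L^2(K)}^2+o(1)\big)+\|\E u_m-u\|_{L^2(K)}^2 .
\]
In (i) we have $b_m=O(1/m)$, so the displacement of the mean is $o(m^{-1/2})$. This proves (i). The upper bound in (ii) follows in the same way.

For the lower bound, take $h$ from Step 3 and let $K$ contain $\supp h\cup\supp\rho$ in its interior. In view of Theorem \ref{thm:main}(iii), it suffices to show that $\xi\ne0$ on $K$. Since $\rho$ has no atoms, there is a divergence free $\phi\in C_c^\infty(K)$ for which $u\cdot\phi$ is not constant on $\supp\rho$. By \eqref{eq:dense} and \eqref{eq:cov}, $\xi[g]\neq0$ for some $g\in C_c^\infty(K)$.

By Theorem \ref{thm:main}(i), the convergence in (iii) holds if and only if $m^{1/2}(g,\E u_m-u)\to0$. By parts (ii) and (iii) of the theorem, this holds for all regular data if and only if $m^{1/2}b_m\to0$. With $\mathcal D(r)=\P(|X_1-X_2|\le r)$, the layer cake formula gives
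\begin{equation}\label{eq:bD}
b_m\simeq\int_0^\infty\frac{\mathcal D(r)\dd r}{r^2(1+mr)}=m^{-1/2}\int_0^\infty\frac{\mathcal D(t/m)}{(t/m)^{3/2}}\,\frac{\mathrm dt}{t^{1/2}(1+t)} .
\end{equation}
So \eqref{eq:crit} implies $m^{1/2}b_m\to0$ by dominated convergence. The converse follows from $b_m\ge\frac m2\mathcal D(1/m)$ and the monotonicity of $\mathcal D$.
\end{proof}

\section{Deterministic estimates}\label{sec:det}

The results of this section hold for every configuration of at most $m$ particles, with universal constants.

\subsection{A pointwise bound}

For a point $x$ and a connected set $J$ put $s_J=|x-X_J|+a$. For a cluster $\cl$ put $d_\cl=[Gh-\bar V_\cl]_{X_\cl}$, and define
\[
P(x)=\prod_\cl\Big(1+\frac{\mu_\cl}{s_\cl}\Big).
\]

\begin{prop}\label{prop:point}
There is $\lambda<\infty$ such that, for all $x\in\R^3$,
\[
[u_m-Gh]_x^2\lesssim P(x)^\lambda\sum_\cl\frac{\mu_\cl d_\cl^2}{s_\cl}.
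\]
\end{prop}

\begin{proof}
\emph{Step 1: The force on a cluster.} Let $\phi=Gh-u_m\in\HH_0^\perp$. For divergence free $\psi$ with $[\psi]_{X_\cl}<\infty$, set $\ell_\cl(\psi)=\langle\phi,E_\cl\psi\rangle$. Since $E_\cl\psi$ vanishes in the balls of the other clusters, $\ell_\cl(\psi)$ depends only on the values of $\psi$ in the balls of $\cl$. Let $t_\cl$ be the norm of $\ell_\cl$ with respect to $[\cdot]_{X_\cl}$, and let $\phi_\cl\in\HH$ represent $\ell_\cl$ on $\HH$.

We have $\phi=\sum_\cl\phi_\cl$, because $\psi-\sum_\cl E_\cl\psi\in\HH_0$ for all $\psi\in\HH$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:far}
[\phi_\cl]_y\lesssim\frac{t_\cl}{|y-X_\cl|+a}.
\end{equation}
It thus suffices to estimate $\sum_\cl t_\cl/s_\cl$.

\smallskip
\emph{Step 2: An inequality for every family $I$ of clusters.} Let $\phi_I=\sum_{\cl\in I}\phi_\cl$. Choose $\psi_\cl$ with $[\psi_\cl]_{X_\cl}\le1$ and $\ell_\cl(\psi_\cl)=t_\cl$, and put $\psi=\sum_{\cl\in I}(t_\cl/\mu_\cl)E_\cl\psi_\cl$. Then $\langle\phi_I,\psi\rangle=\sum_It_\cl^2/\mu_\cl$ and $\|\psi\|^2\lesssim\sum_It_\cl^2/\mu_\cl$. Therefore
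\[
\sum_{\cl\in I}\frac{t_\cl^2}{\mu_\cl}\lesssim\|\phi_I\|^2=\sum_{\cl\in I}\ell_\cl\Big(\phi-\sum_{\cl'\notin I}\phi_{\cl'}\Big).
\]
In the balls of $\cl$ we have $\phi=Gh-\bar V_\cl$. With \eqref{eq:far} we obtain
\begin{equation}\label{eq:subset}
\sum_{\cl\in I}\frac{t_\cl^2}{\mu_\cl}\lesssim\sum_{\cl\in I}t_\cl d_\cl+\sum_{\cl\in I}\sum_{\cl'\notin I}\frac{t_\cl t_{\cl'}}{|X_\cl-X_{\cl'}|}.
\end{equation}

\emph{Step 3: Averaging removes the singularity.} Take $I=\{\cl:s_\cl\le s\}$ and average \eqref{eq:subset} over $s\in(R,2R)$. A pair $(\cl,\cl')$ contributes only if $s_\cl\le2R$, $s_{\cl'}>R$ and $s_\cl<s_{\cl'}$. It does so for a fraction at most $\min\{1,(s_{\cl'}-s_\cl)/R\}$ of the values of $s$. Since $|X_\cl-X_{\cl'}|\ge s_{\cl'}-s_\cl$, its averaged coefficient is at most
\[
\min\Big\{\frac1R,\frac1{s_{\cl'}-s_\cl}\Big\}\le\frac4{s_{\cl'}} .
\]
For the last inequality use the first entry if $s_{\cl'}\le4R$, and the second entry otherwise. Hence
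\begin{equation}\label{eq:avg}
\sum_{s_\cl\le R}\frac{t_\cl^2}{\mu_\cl}\lesssim\sum_{s_\cl\le2R}t_\cl d_\cl+\Big(\sum_{s_\cl\le2R}t_\cl\Big)\sum_{s_{\cl'}>R}\frac{t_{\cl'}}{s_{\cl'}} .
\end{equation}

\emph{Step 4: Iteration.} For $l\ge0$ let $R_l=2^la$, $M_l=\sum_\cl t_\cl/\max\{s_\cl,R_l\}$ and
\[
(\eps_l,\,q_l,\,\theta_l,\,\sigma_l)=\frac1{R_l}\sum_{s_\cl\le R_l}\Big(\frac{t_\cl^2}{\mu_\cl},\ t_\cl,\ \mu_\cl,\ \mu_\cl d_\cl^2\Big).
\]
The definitions and the Cauchy--Schwarz inequality give
\[
q_l\le\min\{M_l,(\theta_l\eps_l)^{1/2}\},\qquad M_l\le M_{l+1}+q_{l+1}\le2M_{l+1}.
\]
By \eqref{eq:avg}, $\eps_l\lesssim(\eps_{l+1}\sigma_{l+1})^{1/2}+q_{l+1}M_{l+1}$. Consequently
\[
M_l^2+\eps_l\le M_{l+1}^2+\tfrac12\eps_{l+1}+C\sigma_{l+1}+Cq_{l+1}M_{l+1}.
\]
The two bounds on $q_{l+1}$ show that the last term is at most $\frac12\eps_{l+1}+C'\min\{1,\theta_{l+1}\}M_{l+1}^2$. Thus
\[
M_l^2+\eps_l\le\big(1+C'\min\{1,\theta_{l+1}\}\big)\big(M_{l+1}^2+\eps_{l+1}\big)+C\sigma_{l+1}.
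\]
There are finitely many clusters, so $M_l^2+\eps_l\to0$ as $l\to\infty$. Iterating gives
\[
M_0^2\lesssim\exp\Big(C'\sum_l\min\{1,\theta_l\}\Big)\sum_l\sigma_l .
\]
Finally $M_0=\sum_\cl t_\cl/s_\cl$, $\sum_l\sigma_l\le2\sum_\cl\mu_\cl d_\cl^2/s_\cl$, and
\[
\sum_l\min\{1,\theta_l\}\le\sum_\cl\sum_{l:R_l\ge s_\cl}\min\Big\{1,\frac{\mu_\cl}{R_l}\Big\}\lesssim\sum_\cl\log\Big(1+\frac{\mu_\cl}{s_\cl}\Big)=\log P(x).\qedhere
\]
\end{proof}

Since $\sum_\cl\mu_\cl/s_\cl\le P(x)$, the proposition implies
\begin{equation}\label{eq:bounded}
[u_m]_x\lesssim P(x)^\lambda\Big(\sup_y[Gh]_y+\max_i|V_i|\Big).
\end{equation}

\subsection{Removing one particle}

For $L\ge8$, let $\mathcal O_L$ be the event that $|X_i-X_1|>La$ for all $i\ne1$.

\begin{lem}\label{lem:remove}
Let $\cl$ be the cluster that contains $1$, and let $g\in\dot H^{-1}$. Then
\begin{equation}\label{eq:D1}
m|(g,D)|\lesssim|\cl|^p\,[w_m^{(\cl)}]_{X_1}\Big([u_m^{(\cl)}]_{X_1}+\sum_{i\in\cl}|V_i|\Big).
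\end{equation}
On $\mathcal O_L$, with $\eps=[u_m^{(1)}-u(X_1)]_{X_1}+[w_m^{(1)}-w(X_1)]_{X_1}$, we have
\begin{equation}\label{eq:D2}
|m(g,D)-W_1\cdot w(X_1)|\lesssim(L^{-1}+\eps)\big(1+|W_1|+|w(X_1)|+\eps\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
Deleting $\cl$ or $1$ does not affect the other clusters. So $u_m-u_m^{(\cl)}$ and $u_m^{(1)}-u_m^{(\cl)}$ lie in $\HH_0^\perp$ and vanish in the balls outside $\cl$. Apply \eqref{eq:energy} to the first field, and apply it for the configuration without particle $1$ to the second. This gives
\[
\|D\|\lesssim|\cl|^pa^{1/2}\Big([u_m^{(\cl)}]_{X_1}+\sum_{i\in\cl}|V_i|\Big).
\]
The field $D$ is a test function for $w_m^{(\cl)}$, and $w_m^{(\cl)}-E_\cl w_m^{(\cl)}\in\HH_0$. Hence
\[
(g,D)=\langle w_m^{(\cl)},D\rangle=\langle\Pi E_\cl w_m^{(\cl)},D\rangle,
\]
and \eqref{eq:D1} follows from Lemma \ref{lem:ext}.

On $\mathcal O_L$ we have $\cl=\{1\}$ and $D=\Pi E_\cl(V_1-u_m^{(1)})$. For $e\in\R^3$ put $\phi_e=\Pi E_\cl e$. By Lemma \ref{lem:ext},
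\[
\|D-\phi_{W_1}\|+\|\Pi E_\cl w_m^{(1)}-\phi_{w(X_1)}\|\lesssim a^{1/2}\eps .
\]
By polarization, \eqref{eq:D2} follows once we show that $|e|^2\le m\|\phi_e\|^2\le(1+C/L)|e|^2$.

The field $\psi=\frac1mG\delta_1^me$ has the least norm in $\HH$ among the fields equal to $e$ in $B_1$, and $\|\psi\|^2=|e|^2/m$. This is the lower bound. For the upper bound, cut $\psi$ off in the annulus $La/4<|x-X_1|<La/2$ and correct the divergence there by Bogovskii's operator. In this annulus $|\psi|+La|\nabla\psi|\lesssim|e|/L$, so the energy increases by at most $Ca|e|^2/L$. The new field vanishes in all other balls, so it is a competitor for $\phi_e$.
\end{proof}

\section{Proof of the probabilistic statements}\label{sec:prob}

\subsection{Estimates for clusters}

\begin{lem}\label{lem:tree}
For every $p\ge0$ and every measurable $\varphi\ge0$,
\[
\E\sum_{J\text{ connected},\,|J|\ge2}|J|^p\sum_{i\in J}\varphi(Z_i)\lesssim m\,\E[\beta_m(X_1)\varphi(Z_1)].
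\]
If singletons are included, the bound is $m\E\varphi(Z_1)$. If the sum is restricted to $J\ni1$, both bounds hold without the factor $m$. The constants depend only on $p$ and $\rho$.
\end{lem}

\begin{proof}
Let $\pi(x)=\rho(\overline{B_{4a}(x)})$ and $\bar\pi=\sup\pi$. A connected set of size $n\ge2$ contains one of $n^{n-2}$ spanning trees. Root the tree at $i$ and integrate out the leaves successively. This gives $\P(J\text{ connected}\mid Z_i)\le n^{n-2}\pi(X_i)\bar\pi^{n-2}$. There are at most $m^{n-1}/(n-1)!$ sets $J\ni i$ of size $n$, and $n^{n-2}/(n-1)!\le e^n$. Hence
\[
\sum_{J\ni i,\,|J|\ge2}|J|^p\,\P(J\text{ connected}\mid Z_i)\le m\pi(X_i)\sum_{n\ge2}n^pe^n(m\bar\pi)^{n-2}\lesssim\beta_m(X_i),
\]
by \eqref{eq:ktilde} and $\bar\beta_m\to0$. Multiply by $\varphi(Z_i)$, take expectations and sum over $i$. The statement for $J\ni1$ follows by symmetry, with $p+1$ in place of $p$.
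\end{proof}

\begin{lem}\label{lem:moments}
For every $\lambda\ge1$ and $x\in\R^3$ we have $\E P(x)^\lambda\lesssim1$ and
\[
\E\big(P(x)^\lambda[u_m]_x^2\big)\lesssim\Theta(x):=[Gh]_x^2+\int\frac{[Gh]_y^2+|v|^2}{|x-y|+a}\,f(\mathrm dy,\mathrm dv).
\]
The same bounds hold if a fixed set of particles is deleted. Moreover $\int\Theta\dd\rho\lesssim\|h\|_{\dot H^{-1}}^2+\E|V_1|^2$.
\end{lem}

\begin{proof}
Write $(1+\mu_J/s_J)^\lambda=1+\omega_J$. We have $\mu_J/s_J\le|J|^{16}$, and $s_J^{-1}\lesssim|J|/(|x-X_i|+a)$ for $i\in J$. Hence $\omega_J\lesssim|J|^{p'}a/(|x-X_i|+a)$, where $p'$ depends on $\lambda$. By Lemma \ref{lem:tree},
\[
\Omega:=\E\sum_{J\text{ connected}}\omega_J\lesssim ma\int\frac{\rho(\mathrm dy)}{|x-y|+a}\lesssim1 .
\]
Expand $P(x)^\lambda=\prod_\cl(1+\omega_\cl)$. Bound the sum over families of clusters by the sum over families of disjoint connected sets. Disjoint sets involve independent variables, so $\E P(x)^\lambda\le e^\Omega$.

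The same expansion with one distinguished cluster gives
\[
\E\Big(P(x)^\lambda\sum_\cl\frac{\mu_\cl d_\cl^2}{s_\cl}\Big)\lesssim e^\Omega\,\E\sum_{J\text{ connected}}(1+\omega_J)\frac{\mu_J}{s_J}\sum_{i\in J}\big([Gh]_{X_i}^2+|V_i|^2\big)\lesssim\Theta(x),
\]
again by Lemma \ref{lem:tree}. Together with Proposition \ref{prop:point}, and since $\lambda$ is arbitrary, this proves the second bound. Deleting particles only removes terms from these sums. The last claim follows from Lemma \ref{lem:trace}(i) and the boundedness of the potential of $\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

Put $Y_J=\tilde u_m^{(J)}=Gh+\frac1m\sum_{i\notin J}G\delta_i^mW_i$. By \eqref{eq:sphere}, $-r_m=Y_{\{i\}}-u(X_i)$ in $B_i$ if $\{i\}$ is a cluster. In the balls of a larger cluster we have $-r_m=\tilde u_m-\bar V_\cl$, and we use $[\frac1mG\delta_i^m]_x\lesssim1$ for $i\in\cl$. Thus \eqref{eq:energy} yields
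\begin{equation}\label{eq:split}
\|r_m\|^2\lesssim a\sum_i[Y_{\{i\}}-u(X_i)]_{X_i}^2+a\sum_{\substack{J\text{ connected}\\|J|\ge2}}|J|^p\Big([Y_J]_{X_J}^2+\sum_{i\in J}\big(|V_i|^2+|u(X_i)|^2\big)\Big).
\end{equation}
The field $Y_J$ is independent of $(Z_i)_{i\in J}$ and has mean $Gh+(1-|J|/m)\Sm GF$. Recall $\gamma$ from \eqref{eq:gamma}. By independence, Lemma \ref{lem:decay} and \eqref{eq:ktilde},
\[
\E[Y_J-\E Y_J]_x^2\lesssim\Gamma(x):=\int k_m(x-y)\gamma(y)\rho(\mathrm dy),\qquad \int\Gamma\dd\rho=\int\beta_m\gamma\dd\rho .
\]

\emph{Step 1: The first sum in \eqref{eq:split}.} For $\rho$-a.e.\ $x$,
\[
\E Y_{\{1\}}-u(x)=\big(Gh-Gh(x)\big)+\int\big(G\delta_y^m-\Phi(x-y)\big)F(\mathrm dy)-\frac1m\Sm GF .
\]
By Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality, the middle term has $[\cdot]_x^2\lesssim\bar\beta_m\Gamma(x)$. Therefore
\begin{equation}\label{eq:single}
\E[Y_{\{1\}}-u(X_1)]_{X_1}^2\lesssim\int\beta_m\gamma\dd\rho+\int[Gh-Gh(x)]_x^2\,\rho(\mathrm dx)+m^{-2}\|GF\|^2 .
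\end{equation}
By Lemma \ref{lem:trace}(i), the second integral is bounded both by $C\|h\|_{\dot H^{-1}}^2$ and by $Ca^2\|h\|_{L^2}^2$. It thus tends to zero for every $h$, by density. Hence the right-hand side of \eqref{eq:single} tends to zero, and it is $O(\Lambda^2b_m)$ for regular data.

\emph{Step 2: The second sum.} Condition on $(Z_i)_{i\in J}$ and apply Lemma \ref{lem:tree}. The expectation of the second term in \eqref{eq:split} is at most a constant times
\[
\int\beta_m(x)\big([Gh]_x^2+[\Sm GF]_x^2+\Gamma(x)+\gamma(x)\big)\rho(\mathrm dx).
\]
The bracket is bounded in $L^1(\rho)$ uniformly in $m$, so this is $O(\bar\beta_m)$. For regular data the bracket is bounded pointwise by $C\Lambda^2$, by Lemmas \ref{lem:trace}(ii) and \ref{lem:decay}. The integral is then $O(\Lambda^2b_m)$.

\emph{Step 3: Conclusion.} We have proved the bounds for $\E\|r_m\|^2$. The same proof applies to $r_m^{(1)}$, with $|J|+1$ in place of $|J|$ in the mean of $Y_J$. Finally, $u_m^{(1)}-u(X_1)=Y_{\{1\}}-u(X_1)+r_m^{(1)}$, and $r_m^{(1)}$ is independent of $X_1$. So $\E[r_m^{(1)}]_{X_1}^2\lesssim\E\|r_m^{(1)}\|^2$ by Lemma \ref{lem:trace}(i), and \eqref{eq:single} finishes the proof. \qed

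\subsection{Proof of Proposition \ref{prop:one}}

(i) The norm $\|\zeta D\|_{H^s}$ is the supremum of $(g,D)$ over $g=\zeta g'$ with $\|g'\|_{H^{-s}}\le1$. These $g$ are bounded in $\dot H^{-1}\cap H^{-s}$. By Lemma \ref{lem:trace}(ii) and \eqref{eq:bounded}, $[w_m^{(J)}]_x\lesssim P^{(J)}(x)^\lambda$ for all of them simultaneously.

We insert this into \eqref{eq:D1} and bound $\1_{\{\cl=J\}}$ by $\1_{\{J\text{ connected}\}}$. This gives
\[
m^2\|\zeta D\|_{H^s}^2\lesssim\sum_{J\ni1\text{ connected}}|J|^pP^{(J)}(X_1)^\lambda\Big([u_m^{(J)}]_{X_1}^2+\sum_{i\in J}|V_i|^2\Big).
\]
The functions $P^{(J)}$ and $u_m^{(J)}$ are independent of $(Z_i)_{i\in J}$. Lemmas \ref{lem:moments} and \ref{lem:tree} therefore give
\[
m^2\E\|\zeta D\|_{H^s}^2\lesssim\E\sum_{J\ni1\text{ connected}}|J|^p\sum_{i\in J}\big(\Theta(X_i)+|V_i|^2\big)\lesssim\|h\|_{\dot H^{-1}}^2+\E|V_1|^2 .
\]

(ii) Now \eqref{eq:bounded} applies to $u_m^{(J)}$ as well. So $m|(g,D)|\lesssim|\cl|^pP^{(\cl)}(X_1)^\lambda$, and the argument above gives $\E|m(g,D)|^4\lesssim1$. Since $W_1\cdot w(X_1)$ is bounded, it suffices to prove convergence in probability. For fixed $L$ we have $\P(\mathcal O_L^c)\lesssim L^2\bar\beta_m\to0$ by \eqref{eq:ktilde}. The quantity $\eps$ in \eqref{eq:D2} tends to zero in probability, by Proposition \ref{prop:approx} for $u$ and for $w$. Let $m\to\infty$ and then $L\to\infty$ in \eqref{eq:D2}. \qed

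\subsection{Proof of Proposition \ref{prop:lower}}

Put $\varrho_i=(\delta_i^m,\tilde u_m)=-(\delta_i^m,r_m)$ and $U_i=\sum_{k=1}^ma/(|X_i-X_k|+a)\ge1$. Test $r_m$ with $\psi=-\frac1m\sum_iG\delta_i^m\varrho_i/U_i$. Then $\langle r_m,\psi\rangle=\frac1m\sum_i|\varrho_i|^2/U_i$. The bound on $\Phi_a$ and Young's inequality give $\|\psi\|^2\lesssim\frac1m\sum_i|\varrho_i|^2/U_i$. Hence
\begin{equation}\label{eq:CS}
\E\|r_m\|^2\gtrsim\E\frac{|\varrho_1|^2}{U_1}\ge\frac{(\E|\varrho_1|^2)^2}{\E(|\varrho_1|^2U_1)} .
\end{equation}
We have
\[
\varrho_1=\Sm Gh(X_1)-u(X_1)-\frac1m\sum_{i\ne1}\Phi_a(X_1-X_i)u(X_i).
\]
Since $\Phi(z)\ge\mathrm{Id}/(8\pi|z|)$, we have $\Phi_a(z)\ge\mathrm{Id}/(8\pi(|z|+2a))$. Also $\Sm^2GF$ is bounded. Bounding $\E|\varrho_1|^2$ from below by the conditional variance given $X_1$, we find
\[
\E|\varrho_1|^2\ge\frac{m-1}{m^2}\Big(\E|\Phi_a(X_1-X_2)u(X_2)|^2-\|\Sm^2GF\|_\infty^2\Big)\ge c\,\tilde b_m-\frac Cm .
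\]

On the other hand, $\E|\varrho_1|^2\lesssim b_m$ by \eqref{eq:single}. The variable $\varrho_1'=\varrho_1+\frac1m\Phi_a(X_1-X_2)u(X_2)$ does not depend on $X_2$, and $\E|\varrho_1-\varrho_1'|^2\lesssim b_m/m$. By symmetry and the boundedness of the potential of $\rho$,
\[
\E(|\varrho_1|^2U_1)\lesssim\E|\varrho_1|^2+m\,\E\frac{a|\varrho_1'|^2}{|X_1-X_2|+a}+m\,\E|\varrho_1-\varrho_1'|^2\lesssim b_m .
\]
Inserting both bounds into \eqref{eq:CS} proves the claim. \qed

\section{The Poisson equation with an arbitrary distribution}\label{sec:poisson}

In this section $\Phi(x)=1/(4\pi|x|)$, $a=1/(4\pi m)$ and $V_i=0$. Again $G\delta_y^m=m$ in $B_a(y)$. In Lemma \ref{lem:ext}, $E_J$ is simply multiplication by the cut-off $\chi_J$ from its proof. With these changes, Lemmas \ref{lem:trace}--\ref{lem:ext}, Lemma \ref{lem:remove} and Proposition \ref{prop:approx} hold with the same proofs. Lemmas \ref{lem:decay}, \ref{lem:ext} and \ref{lem:remove} do not use (H2). We normalize the capacity so that $\capa(\overline{B_i})=1/m$.

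\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For a finite union $H$ of closed balls, let $u_H$ be the solution with holes $H$. Let $T_H$ be the hitting time of $H$ by the Brownian motion $(\mathsf B_t)$ generated by $\Delta$. Then $u_H(x)=\mathsf E_x\int_0^{T_H}h(\mathsf B_t)\dd t$. For a second such union $H'$, the strong Markov property gives
\begin{equation}\label{eq:FK}
\begin{split}
|(g,u_H-u_{H\cup H'})|&\le\int|g(x)|\,\mathsf E_x\int_0^\infty|h(\mathsf B_t)|\1_{\{T_{H'}\le t<T_H\}}\dd t\dd x\\
&\le\|G|h|\|_\infty\int|g(x)|\,\mathsf P_x(T_{H'}<\infty)\dd x\le\|G|h|\|_\infty\|G|g|\|_\infty\capa(H').
\end{split}
\end{equation}
For $g=h$, the left-hand side equals $\|u_H-u_{H\cup H'}\|^2$. Taking $H'=\overline{B_1}$ shows that $m|(g,D)|\le C$. We will prove that
\begin{equation}\label{eq:goal}
m(g,D)+(uw)(X_1)\1_{\{X_1\notin N\}}\to0\quad\text{in probability}.
\end{equation}
Then $uw$ is bounded $\rho_0$-a.e.\ and \eqref{eq:goal} holds in $L^2$. The central limit theorem follows as in \eqref{eq:ES}.

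\emph{Step 1: Centres in $N$.} Let $H_N$ be the union of the balls with centre in $N$. For compact $N'\subset N$,
\[
\E\capa(H_N)\le\capa\big(N'+\overline{B_a(0)}\big)+\rho(N\setminus N').
\]
Hence $\E\capa(H_N)\to0$. The events that $\overline{B_i}$ is the only ball hit by time $t$ are disjoint. For $X_i\in N$ they are contained in $\{T_{H_N}\le t\}$. So the first line of \eqref{eq:FK} can be summed over these $i$, and by symmetry
\[
\E\big[m|(g,D)|\1_{\{X_1\in N\}}\big]\lesssim\E\capa(H_N)\to0 .
\]

\emph{Step 2: Exhaustion by Kato measures.} A finite measure that charges no set of zero capacity is carried by an increasing union of closed sets, on each of which it has finite energy \cite[Theorem 2.2.4]{FOT}. Let $\nu$ be a finite measure of finite energy. Then $k_m*\nu\to0$ $\nu$-a.e. By Egorov's theorem the convergence is uniform on a compact set $K'$ of almost full measure. If $x'$ is a point of $K'$ nearest to $x$, then $k_m(x-y)\le4k_m(x'-y)$ for all $y\in K'$. So $\nu|_{K'}$ satisfies (H2).

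We obtain increasing compact sets $K_n\subset\R^3\setminus N$ such that $\rho_0(\R^3\setminus K_n)\to0$ and each $\rho_n=\rho|_{K_n}$ satisfies (H2). Let $u^n$ minimize $I_n(v)=\frac12\|v\|^2+\frac12\int v^2\dd\rho_n-(h,v)$, and let $I$ be the corresponding functional for $\rho_0$. By lower semicontinuity and monotone convergence, $u^n\rightharpoonup u$ and $I_n(u^n)\to I(u)$. Thus $\frac12\|u^n-u\|^2\le I_n(u)-I_n(u^n)\to0$.

\emph{Step 3: Centres in $K_l$.} For $n\ge l$, let $u_{m,n}$ be the solution for the balls with centre in $K_n$ only. The proof of Proposition \ref{prop:approx} applies to it, with $\rho_n$ in place of $\rho$ and $W_i=-u^n(X_i)\1_{K_n}(X_i)$. Its qualitative part uses only that the total mass is at most one. It gives, as $m\to\infty$,
\[
\E\big([u_{m,n}^{(1)}-u^n(X_1)]_{X_1}^2\1_{K_n}(X_1)\big)\to0,\qquad \E(g,u_{m,n})\to(g,u^n).
\]
By \eqref{eq:FK} and Step 1, $\limsup_m\E\|u_m^{(1)}-u_{m,n}^{(1)}\|^2\lesssim\rho_0(\R^3\setminus K_n)$, and the same holds without the superscript. Letting $n\to\infty$, we first obtain $\E(g,u_m)\to(g,u)$. Using Lemma \ref{lem:trace}(i) for the fixed measure $\rho_l$, we also obtain
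\[
\E\big([u_m^{(1)}-u(X_1)]_{X_1}^2\1_{K_l}(X_1)\big)\to0 .
\]
The same is true for $w$.

By the Besicovitch differentiation theorem, for $\rho$-a.e.\ $x\in K_l$ and small $r$ we have $\rho(\overline{B_r(x)})\le2\rho_l(\overline{B_r(x)})=o(r)$. Therefore $\P(\mathcal O_L^c,\,X_1\in K_l)\to0$ for every $L$. Now \eqref{eq:D2} gives \eqref{eq:goal} on $\{X_1\in K_l\}$. Let $l\to\infty$ and combine with Step 1.
\end{proof}

\appendix
\section{Proofs of the auxiliary estimates}

\begin{proof}[Proof of Lemma \ref{lem:trace}]
(i) The potential of $\rho$ is bounded, so Schur's test gives $\|\varphi\rho\|_{\dot H^{-1}}^2\lesssim\int|\varphi|^2\dd\rho$. By duality and translation invariance,
\begin{equation}\label{eq:shift}
\int|\psi(x+z)|^2\rho(\mathrm dx)\lesssim\|\psi\|^2\qquad\text{for all }z\in\R^3 .
\end{equation}
This holds first for smooth $\psi$ and defines the trace by density. It also controls the part of $\int[\psi]_x^2\dd\rho$ without derivatives. The gradient part equals
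\[
\int|\nabla\psi(y)|^2\int\frac{\rho(\mathrm dx)}{a(1+|x-y|/a)^8}\dd y\lesssim\|\psi\|^2 .
\]
For the second estimate, write $\psi(x+az)-\psi(x)=\int_0^1az\cdot\nabla\psi(x+taz)\dd t$ and apply \eqref{eq:shift} to $\nabla\psi$. The statements on $u$ follow from the Lax--Milgram theorem.

(ii) By (H2), for each $\eps>0$ there is a continuous compactly supported kernel $\Phi^\eps$ with $\sup_x\int|\Phi-\Phi^\eps|(x-y)\rho(\mathrm dy)\le\eps$. The functions $\Phi^\eps*(\varphi\rho)$ with $|\varphi|\le1$ are bounded and equicontinuous, and they vanish uniformly at infinity. Hence $G\rho$ is compact from $L^\infty(\rho)$ to $C_0$.

If $\varphi\in C_0$ and $\varphi+G(\rho\varphi)=0$, then $\int|\varphi|^2\dd\rho+\|G(\rho\varphi)\|^2=0$, so $\varphi=0$. By the Fredholm alternative, $1+G\rho$ is invertible on $C_0$.

For $g\in\dot H^{-1}\cap H^{-s}$ we have $Gg\in\dot H^1\cap\dot H^{2-s}$. Since $s<1/2$, it follows that $Gg\in C_0$ and $\nabla Gg\in L^3$. H\"older's inequality gives $[\psi]_x\lesssim\|\psi\|_\infty+\|\nabla\psi\|_{L^3}$. It remains to note that $Ag=(1+G\rho)^{-1}Gg$, and that $u=(1+G\rho)^{-1}G(h+j)$ with $|j|\le\Lambda\rho$ for regular data.
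\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $[\psi]_{x,R}$ be the part of $[\psi]_x$ that comes from $|z|\ge R$. Hardy's inequality gives
\begin{equation}\label{eq:hardy}
[\psi]_{x,R}\lesssim(1+R)^{-3}a^{-1/2}\|\psi\|\qquad(R\ge0).
\end{equation}
In particular $\|\phi\|\lesssim a^{-1/2}t$ and $[\phi]_x\lesssim t/a$. This suffices if $R:=|x-y|/(4a)\le1$.

Let $R>1$. By the Riesz representation theorem, $\phi=G(\mathsf f_0-a\dv\mathsf f_1)$, where $\mathsf f=(\mathsf f_0,\mathsf f_1)$ satisfies $a^3\int(1+|y'-y|/a)^8|\mathsf f(y')|^2\dd y'\le t^2$. Hence $\|\mathsf f\|_{L^1}\lesssim t$. Split $\phi=\phi'+\phi''$ by restricting $\mathsf f$ to $B_{Ra}(y)$ and to its complement.

By \eqref{eq:hardy} and duality, $\|\phi'\|\lesssim a^{-1/2}t$ and $\|\phi''\|\lesssim R^{-3}a^{-1/2}t$. Using \eqref{eq:hardy} again, we get $[\phi'']_x+[\phi']_{x,R}\lesssim R^{-3}t/a$. In $B_{Ra}(x)$, the decay of $\Phi$ gives $|\phi'|+a|\nabla\phi'|\lesssim t/(Ra)$. This proves the first claim. It applies to the columns of $G\delta_y^m$ with $t\lesssim1$.

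The bound on $[G\delta_y^m-\Phi(x-y)]_x$ is now clear for $R\le1$. For $R>1$ and $|z|\le R$, formula \eqref{eq:sphere} gives
\[
|G\delta_y^m(x+az)-\Phi(x-y)|+a|\nabla G\delta_y^m(x+az)|\lesssim\frac{a(1+|z|)}{|x-y|^2}.
\]
The region $|z|\ge R$ contributes $O(R^{-3}/a)$ by \eqref{eq:hardy}. Both contributions are $O(k_m(x-y))$. The bounds on $\Phi_a$ follow from $|\Sm\psi(x)|\lesssim[\psi]_x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $n=|J|$, $L=4na$ and $B^*=B_L(X_J)$. This ball contains all $B_{2a}(X_i)$, $i\in J$. By a cut-off and Bogovskii's operator on an annulus, $\psi|_{B^*}$ extends linearly to a divergence free field in $H^1_0(B_{2L}(X_J))$. The Biot--Savart law then gives $\Psi$ with $\curl\Psi=\psi$ in $B^*$. By scaling, with all $L^2$ norms taken over $B^*$,
\[
L^{-1}\|\Psi\|_{L^2}+\|\nabla\Psi\|_{L^2}+L\|\nabla^2\Psi\|_{L^2}\lesssim\|\psi\|_{L^2}+L\|\nabla\psi\|_{L^2}\lesssim n^5a^{3/2}[\psi]_{X_i}.
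\]
Fix $\chi\in C_c^\infty(B_2(0);[0,1])$ with $\chi=1$ in $B_1(0)$, and put
\[
\chi_J=1-\prod_{k\in J}\big(1-\chi((\cdot-X_k)/a)\big),\qquad E_J\psi=\curl(\chi_J\Psi).
\]
We have $|\nabla\chi_J|\lesssim n/a$ and $|\nabla^2\chi_J|\lesssim(n/a)^2$. Hence $\|E_J\psi\|\lesssim n^8a^{1/2}[\psi]_{X_i}$.
\end{proof}

\begin{thebibliography}{FOT85}
\bibitem[Al]{Al} G.~Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II, \emph{Arch. Rational Mech. Anal.} 113 (1991), 209--259 and 261--298.
\bibitem[Ba]{Ba} M.~Balzano, Random relaxed Dirichlet problems, \emph{Ann. Mat. Pura Appl.} 153 (1988), 133--174.
\bibitem[BJ]{BJ} J.~R.~Baxter and N.~C.~Jain, Asymptotic capacities for finely divided bodies and stopped diffusions, \emph{Illinois J. Math.} 31 (1987), 469--495.
\bibitem[BF]{BF} M.~Biskup and R.~Fukushima, Eigenvalue fluctuations for the crushed ice problem, arXiv:2610.18013.
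\bibitem[BLM]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem[CH]{CH} K.~Carrapatoso and M.~Hillairet, On the derivation of a Stokes--Brinkman problem from Stokes equations around a random array of moving spheres, \emph{Comm. Math. Phys.} 373 (2020), 265--325.
\bibitem[CM]{CM} D.~Cioranescu and F.~Murat, Un terme \'etrange venu d'ailleurs, in \emph{Coll\`ege de France Seminar}, Vol.~II, Pitman, 1982, 98--138.
\bibitem[FOT85]{FOT85} R.~Figari, E.~Orlandi and S.~Teta, The Laplacian in regions with many small obstacles: fluctuations around the limit operator, \emph{J. Stat. Phys.} 41 (1985), 465--487.
\bibitem[FOT11]{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem[GV]{GV} D.~G\'erard-Varet, A simple justification of effective models for conducting or fluid media with dilute spherical inclusions, \emph{Asymptot. Anal.} 128 (2022), 31--53.
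\bibitem[Gi]{Gi} A.~Giunti, Convergence rates for the homogenization of the Poisson problem in randomly perforated domains, arXiv:2007.13386.
\bibitem[GH]{GH} A.~Giunti and R.~M.~H\"ofer, Homogenization for the Stokes equations in randomly perforated domains under almost minimal assumptions on the size of the holes, arXiv:1809.04491.
\bibitem[HJ]{HJ} R.~M.~H\"ofer and J.~Jansen, Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains, arXiv:2004.04111.
\bibitem[KM]{KM} T.~Kilpel\"ainen and J.~Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.
\bibitem[MK]{MK} V.~A.~Marchenko and E.~Ya.~Khruslov, \emph{Boundary Value Problems in Domains with a Fine-Grained Boundary}, Naukova Dumka, 1974.
\bibitem[Ru]{Ru} J.~Rubinstein, On the macroscopic description of slow viscous flow past a random array of spheres, \emph{J. Stat. Phys.} 44 (1986), 849--863.
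\end{thebibliography}

\end{document}
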